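\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Cb}{C_{\mathrm{boundary}}}
\newcommand{\Ck}{C_{\mathrm{bulk}}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Boundary Relative Entropy and Bulk Canonical Energy\\ for Arbitrary Cuts of the Light Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a ball in a conformal field theory, the relative entropy of a weak scalar excitation of the vacuum equals the canonical energy of a field in AdS. We determine what replaces this identity when the region is bounded by an arbitrary continuous cut of a light cone. The result covers every dimension $d\geq3$ and every scalar primary with $\Delta>(d-2)/2$, and needs no large-$N$ limit. Starting from the known description of such regions by averaged null energy operators, we prove that the leading coefficient of the Araki relative entropy is the canonical energy beyond a \emph{random} cut of an AdS horizon. The cut is distributed like the energy flux in a conformal collider. Its mean is the Ryu--Takayanagi surface and its variance is given by the energy-energy correlator. The boundary coefficient is therefore never smaller than the canonical energy of the entanglement wedge. The two always agree for a ball. For any other cut they agree in all these states if and only if the energy-energy correlator is isotropic.

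\medskip\noindent\textbf{Keywords:} Relative entropy $\cdot$ Canonical energy $\cdot$ Modular theory $\cdot$ Holography $\cdot$ Energy correlators
\end{abstract}

\section{Introduction}
\label{sec:intro}

The JLMS relation equates the relative entropy of a boundary region with that of the bulk fields in its entanglement wedge \cite{JLMS}. For a weak excitation of the vacuum, the bulk quantity is the canonical energy \cite{LVR}. Rashkov recently used this identity, for a ball and a scalar primary in $d=3$ and $d=4$, to test a proposed holographic dual of entanglement cohomology \cite{Rashkov}. For balls, however, the leading-order identity is known to hold in every CFT and every dimension \cite{Faulkner,FHHPRV}. It cannot distinguish a holographic theory from any other.

Here we treat all regions bounded by a cut $\gamma$ of a light cone. Let $\phi$ be the AdS field associated with an excitation of amplitude $\epsilon$. Let $(v,Y)$ be coordinates on the bulk extension of the cone, with $v$ affine and $Y$ in hyperbolic space. We prove that
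\begin{equation}
S=2\pi\epsilon^2\int dY\!\int\mu_{\gamma,Y}(dw)\int_w^\infty dv\,(v-w)\,(\partial_v\phi)^2+o(\epsilon^2).
\label{eq:intro}
\end{equation}
The probability measure $\mu_{\gamma,Y}$ is the distribution of a weighted energy flux in the conformal collider of Hofman and Maldacena \cite{HM}. Replacing $w$ by its mean gives exactly the canonical energy of the entanglement wedge. This yields an inequality between the two sides of the JLMS relation, an exact formula for their difference, and a criterion for equality. Formula \eqref{eq:intro} is not an expansion in the shape, the coupling or $1/N$.

The closest earlier result is due to Balakrishnan, Chandrasekaran, Faulkner, Levine and Shahbazi-Moghaddam \cite{BCFLS}. They expressed the second shape variation of the entropy of near-vacuum states through a correlator of two averaged null energy operators. We obtain the dependence on finite deformations and compare it with the bulk. The idea that stringy effects blur the edge of an entanglement wedge was studied in a different setting in \cite{CFL}. We take the modular structure of null cuts from \cite{FLPW,CTT}, and the identification of a momentum direction with a point of the AdS horizon from \cite{HM}. Our decomposition into chiral components is analogous to the one used for free fields in \cite{MTW}.

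Section~\ref{sec:setup} lists our assumptions. Sections~\ref{sec:boundary} and \ref{sec:bulk} compute the two sides, and Sec.~\ref{sec:comparison} compares them. Section~\ref{sec:discussion} gives examples and open questions. The analytic estimates are in Appendix~\ref{app}.

\section{Setup and Assumptions}
\label{sec:setup}

We take $d\geq3$ and signature $(-,+,\dots,+)$. For $n\in S^{d-2}$ let $q(n)=(1,n)$, and let $dn$ be the invariant probability measure. Write $V_+$ for the open forward cone and $\Hy=\{Y\in V_+:Y^2=-1\}$, with measure $dY=d^{d-1}\mathbf Y/Y^0$.

It is convenient to use the conformal frame in which the light cone is future null infinity. A \emph{cut} is a continuous function $\gamma$ on $S^{d-2}$. It specifies the causal region whose future boundary consists of the retarded times $u>\gamma(n)$. We call the algebra of this region $\M_\gamma$. The \emph{spherical} cuts are
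\[
\gamma_b(n)=-b\cdot q(n),\qquad b\in\mathbb R^d,
\]
and their regions are the cones $b+V_+$. The conformal map $x\mapsto(x^0,-\mathbf x)/x^2$ takes a cut $\gamma>0$ to the surface $|\mathbf x|=-x^0=1/(2\gamma(n))$ on the past light cone of the origin. In particular, $\gamma=1/(2R)$ is the ball of radius $R$.

We extend $\gamma$ to a function of degree one on the forward null cone. Lorentz transformations then act by $(\Lambda\gamma)(q)=\gamma(\Lambda^{-1}q)$. We assume two standard properties of a unitary CFT with a stress tensor.

\medskip\noindent\textbf{(A) Balls} \cite{BGL,CHM}. The vacuum $\Omega$ is cyclic and separating for $\M_0$. Denote the modular operator and conjugation by $e^{-K}$ and $J$. Then $e^{iKs}$ implements the dilation $x\mapsto e^{2\pi s}x$. The operator $\Op$ is a hermitian scalar primary Wightman field of dimension $\Delta>(d-2)/2$. For real $f$ supported in $b+V_+$, the closure of $\Op(f)$ is affiliated with $\M_{\gamma_b}$.

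\medskip\noindent\textbf{(B) Null cuts} \cite{FLPW,CTT,CS}. The energy flux operators $P_\gamma=\int dn\,\gamma(n)\mathcal E(n)$ are self-adjoint, strongly commuting, linear in $\gamma$ and Lorentz covariant. They annihilate $\Omega$, are nonnegative for $\gamma\geq0$, and satisfy $P_{\gamma_b}=-b\cdot P$, where $P^\mu$ is the momentum. Moreover,
\begin{equation}
\M_\gamma=e^{iP_\gamma}\M_0e^{-iP_\gamma},\qquad \M_\gamma\subset\M_{\gamma'}\ \text{ if }\gamma\geq\gamma'.
\label{eq:cuts}
\end{equation}

Property (B) is derived in the cited papers by physical arguments. We take it, in this operator form, as a hypothesis. Borchers' theorem \cite{Borchers} applies to \eqref{eq:cuts} for $\gamma\geq0$. By linearity it gives, for all $\gamma$,
\begin{equation}
e^{iKs}P_\gamma e^{-iKs}=e^{2\pi s}P_\gamma,\qquad JP_\gamma J=P_\gamma.
\label{eq:borchers}
\end{equation}

We normalize $\Op$ by
\begin{equation}
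\langle\Op(x)\Op(0)\rangle=\frac{B_\Delta}{(x^2)^\Delta}
=N_\Delta^2\int_{V_+}d^dp\,(-p^2)^{\Delta-d/2}e^{ip\cdot x},
\label{eq:twopoint}
\end{equation}
with the Wightman prescription $x^0\to x^0-i0$ and
\[
B_\Delta=\frac{\Gamma(\Delta)}{2\pi^{d/2}\Gamma(\Delta-d/2+1)},\qquad
N_\Delta=\frac{\sqrt{4\pi}\,B_\Delta}{2^{\Delta}\Gamma(\Delta)}.
\]
For a complex test function $f\in C_c^\infty(\mathbb R^d)$ and real $\epsilon$, set
\begin{equation}
\chi=\Op(f)\Omega,\qquad \psi_\epsilon=\frac{\Omega+\epsilon\chi}{\|\Omega+\epsilon\chi\|},\qquad
\Cb(\gamma,f)=\lim_{\epsilon\to0}\frac{S_{\M_\gamma}(\psi_\epsilon\|\Omega)}{\epsilon^2},
\label{eq:state}
\end{equation}
where $S$ is the Araki relative entropy. The support of $f$ need not lie in the region.

\section{Boundary Computation}
\label{sec:boundary}

The first step reduces the relative entropy to vacuum modular data. Define
\begin{equation}
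I(\chi)=\tfrac12\big\langle\tilde\chi,\,K\coth(K/2)\,\tilde\chi\big\rangle,\qquad
\tilde\chi=(1+J)(1+e^{-K})^{-1/2}\chi .
\label{eq:I}
\end{equation}

\begin{lemma}
\label{lem:hessian}
The limit in \eqref{eq:state} exists and is finite, and $\Cb(\gamma,f)=I(e^{-iP_\gamma}\chi)$.
\end{lemma}

The form $I$ is the Kubo--Mori Fisher information familiar from perturbation theory \cite{LVR,LLR}. Since the algebras have no density matrices and $\Op(f)$ is unbounded, we prove the lemma in Appendix~\ref{app}.

Next we describe the closed span $\mathcal H_\Op$ of the vectors $\Op(f)\Omega$. Write $p=kY$ with $k>0$ and $Y\in\Hy$, so that $d^dp=k^{d-1}dk\,dY$. Let $\hat f(p)=\int d^dx\,f(x)e^{-ip\cdot x}$. By \eqref{eq:twopoint}, the assignment
\begin{equation}
\Op(f)\Omega\ \longmapsto\ a(k,Y)=N_\Delta\,e^{-i\pi\Delta/2}\,k^{\Delta-1/2}\hat f(kY)
\label{eq:wave}
\end{equation}
identifies $\mathcal H_\Op$ with $L^2(dk\,dY)$. The momentum acts as multiplication by $kY$, and
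\begin{equation}
(e^{iKs}a)(k,Y)=e^{\pi s}a(e^{2\pi s}k,Y),\qquad Ja=\bar a.
\label{eq:modular}
\end{equation}

The first formula is the scaling law of $\Op$. For the second, let $f$ be real and supported in $V_+$. Affiliation gives $Ja=e^{-K/2}a$. Since $-Y\cdot x>0$ on the support of $f$, the function $\hat f(kY)$ is bounded and analytic in the upper half $k$-plane. Continuing the first formula to $s=i/2$ gives
\[
e^{-K/2}a=N_\Delta e^{i\pi\Delta/2}k^{\Delta-1/2}\hat f(-kY)=\bar a.
\]
These vectors span a dense subspace of $\mathcal H_\Op$ by the Reeh--Schlieder argument, which proves \eqref{eq:modular}.

To the wave function $a$ we associate the real function
\begin{equation}
\phi(v,Y)=2\re\int_0^\infty\frac{dk}{\sqrt{4\pi k}}\,a(k,Y)\,e^{-ikv}.
\label{eq:phi}
\end{equation}
Consider a single copy of $L^2(dk)$ with the modular data \eqref{eq:modular}. For wave functions equal to $k^{\Delta-1/2}$ times a Schwartz function,
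\begin{equation}
I(a)=2\pi\int_0^\infty dv\,v\,(\partial_v\phi)^2 .
\label{eq:chiral}
\end{equation}
This is the known entropy formula for a chiral current \cite{Longo}. We verify it in our normalization in Appendix~\ref{app}.

In general $e^{-iP_\gamma}$ takes $\chi$ out of $\mathcal H_\Op$, so \eqref{eq:chiral} cannot be applied directly. The remedy is to diagonalize the operator
\[
W_\gamma=P_\gamma/\hat m,\qquad \hat m=\sqrt{-P^2},
\]
defined on the subspace $\hat m>0$, which contains $\mathcal H_\Op$. By (B) and \eqref{eq:borchers}, $W_\gamma$ commutes with translations, dilations and $J$.

Let $\Pi$ be the projection onto $\mathcal H_\Op$, and let $g$ be a bounded Borel function. The operator $\Pi g(W_\gamma)\Pi$ commutes with translations, which generate a maximal abelian algebra on $\mathcal H_\Op$. It is therefore multiplication by a function of $(k,Y)$. Dilation invariance makes this function independent of $k$. Disintegration gives probability measures $\mu_{\gamma,Y}$ on $\mathbb R$, defined for almost every $Y$, such that
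\begin{equation}
\Pi\,g(W_\gamma)\,\Pi=\int g(w)\,\mu_{\gamma,Y}(dw).
\label{eq:mu}
\end{equation}
Thus $\mu_{\gamma,Y}$ is the distribution of the energy flux weighted by $\gamma$, for a source $\Op$ of unit mass and momentum $Y$.

To state its moments, let $\Lambda_Y$ be the boost taking the rest frame to $Y$, and put $\gamma^Y=\Lambda_Y^{-1}\gamma$. Let $\gamma^Y_\ell$ be the component of $\gamma^Y$ in the spherical harmonics of degree $\ell$. Let $c_\ell$ be the multipoles of the energy-energy correlator of $\Op$. They are defined in the rest frame by $\langle P_h^2\rangle=k^2c_\ell\|h\|_2^2$ for a harmonic $h$ of degree $\ell$, with the norm of $L^2(dn)$. The correlator is isotropic precisely when $c_\ell=0$ for all $\ell\geq1$.

\begin{lemma}
\label{lem:moments}
If $\gamma\leq\gamma_b$, then $\mu_{\gamma,Y}$ is supported in $w\leq-b\cdot Y$. Its support is always bounded. We have $c_1=0$ and $0\leq c_\ell\leq1$. The mean and variance of $\mu_{\gamma,Y}$ are the continuous functions
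\begin{equation}
\bar w_\gamma(Y)=\int\frac{dn\,\gamma(n)}{(-Y\cdot q(n))^{d-1}},\qquad
\sigma^2_\gamma(Y)=\sum_{\ell\geq2}c_\ell\,\|\gamma^Y_\ell\|_2^2 .
\label{eq:moments}
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $P_{\gamma_b-\gamma}\geq0$. In the same way $|w|\leq\|\gamma\|_\infty Y^0$ on the support.

Write $\Pi W_\gamma\Pi=m_1(\gamma;Y)$ and $\Pi W_\gamma W_{\gamma'}\Pi=m_2(\gamma,\gamma';Y)$. These functions are multilinear in the cuts and Lorentz covariant. They are bounded by $\|\gamma\|_\infty Y^0$ and $\|\gamma\|_\infty\|\gamma'\|_\infty(Y^0)^2$, respectively. The map $\Lambda\mapsto\Lambda\gamma$ is continuous in the supremum norm. Hence the Lorentz translates of $m_1$ and $m_2$ vary continuously in $L^\infty$ on compact sets. Mollifying over the group shows that both have continuous representatives, so we may evaluate them in the rest frame.

There $m_1$ is a rotation-invariant functional with $m_1(1)=1$, so $m_1(\gamma)=\int dn\,\gamma$. Covariance gives $\bar w_\gamma(Y)=\int dn\,\gamma^Y$. This equals the expression in \eqref{eq:moments}, because $\int dn$ is Lorentz invariant on functions of degree $2-d$.

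The inequalities $P_{(\gamma-s)^2}\geq0$ for all rational $s$ imply $P_\gamma^2\leq P^0P_{\gamma^2}$. In the rest frame, therefore, $0\leq m_2(\gamma,\gamma)\leq\|\gamma\|_2^2$. Rotation invariance gives $m_2(\gamma,\gamma)=\sum_\ell c_\ell\|\gamma_\ell\|_2^2$ with $0\leq c_\ell\leq1$. Finally, $W_{\gamma_b}=-b\cdot Y$ on $\mathcal H_\Op$, so $c_0=1$ and $c_1=0$. Subtracting the squared mean and boosting gives the variance.
\end{proof}

We can now evaluate the boundary coefficient. By \eqref{eq:mu}, the map
\[
a(k,Y)\,g(w)\ \longmapsto\ g(W_\gamma)\,a
\]
extends to an isometry from $L^2\big(dk\,dY\,\mu_{\gamma,Y}(dw)\big)$ into the CFT Hilbert space. Since $W_\gamma$ commutes with $e^{iKs}$ and $J$, these operators preserve its range. They act there by \eqref{eq:modular}, with $w$ as a spectator variable. The operator $e^{-iP_\gamma}=e^{-i\hat mW_\gamma}$ acts as multiplication by $e^{-ikw}$.

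Consequently $I(e^{-iP_\gamma}\chi)$ is the integral over $(Y,w)$ of the chiral expression \eqref{eq:chiral} for the wave function $a(k,Y)e^{-ikw}$. By \eqref{eq:phi}, this wave function corresponds to $\phi(v+w,Y)$. Lemma~\ref{lem:hessian} then gives
\begin{equation}
\Cb(\gamma,f)=2\pi\int_\Hy dY\int\mu_{\gamma,Y}(dw)\int_{\mathbb R} dv\,(v-w)_+\,\big(\partial_v\phi(v,Y)\big)^2 ,
\label{eq:Cboundary}
\end{equation}
where $x_+=\max(x,0)$.

\section{Bulk Computation}
\label{sec:bulk}

Consider a canonically normalized free scalar of squared mass $\Delta(\Delta-d)$ in AdS$_{d+1}$, with metric $z^{-2}(dz^2+dy^\mu dy_\mu)$. The solution associated with \eqref{eq:state} is
\begin{equation}
\phi_{\mathrm{bulk}}(z,y)=2B_\Delta\re\int d^dx\,f(x)\left(\frac{z}{z^2+(y-x)^2}\right)^{\Delta},\qquad x^0\to x^0+i0 .
\label{eq:bulkfield}
\end{equation}
Its boundary value $\lim_{z\to0}z^{-\Delta}\phi_{\mathrm{bulk}}$ is $\partial_\epsilon\langle\psi_\epsilon,\Op(y)\psi_\epsilon\rangle$ at $\epsilon=0$, as the holographic dictionary requires.

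Introduce the embedding coordinates
\[
(X^+,X^-,X^\mu)=z^{-1}\big(1,\ z^2+y^2,\ y^\mu\big),\qquad -X^+X^-+X^\mu X_\mu=-1.
\]
The bulk extension of future null infinity is the future Poincar\'e horizon
\[
X^+=0,\qquad X^-=-2v,\qquad X^\mu=Y^\mu\in\Hy .
\]
Here $v$ is affine along the generators, and $v/Y^0$ tends to the retarded time at the boundary. The bracket in \eqref{eq:bulkfield} is $(X^--2X^\mu x_\mu+X^+x^2)^{-1}$. On the horizon we therefore have
\begin{equation}
\phi_{\mathrm{bulk}}=2B_\Delta\re\int d^dx\,f(x)\,(-2v-2Y\cdot x+i0)^{-\Delta}=\phi(v,Y).
\label{eq:horizon}
\end{equation}
For the last equality, insert \eqref{eq:wave} into \eqref{eq:phi} and use
\[
\int_0^\infty dk\,k^{\Delta-1}e^{iks}=e^{i\pi\Delta/2}\,\Gamma(\Delta)\,(s+i0)^{-\Delta}.
\]
So the function \eqref{eq:phi}, which was defined from CFT data, is the horizon value of the bulk field, including its normalization.

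The Ryu--Takayanagi surface of a light-cone cut lies on this horizon \cite{CTT2,NSV}. To locate it, note that every surface $v=w(Y)$ has the induced metric of $\Hy$. Such a surface is extremal when its embedding coordinates satisfy $\nabla^2X=(d-1)X$, which reduces to
\[
\nabla^2_{\Hy}w=(d-1)\,w.
\]
The kernel $(-Y\cdot q)^{1-d}$ in \eqref{eq:moments} solves this equation. Divided by $Y^0$, it is positive, has unit integral over $n$, and concentrates at $n_0$ as $Y$ tends to the boundary point $n_0$. Hence $\bar w_\gamma/Y^0\to\gamma$ at the boundary. The mean cut $v=\bar w_\gamma(Y)$ is thus the Ryu--Takayanagi surface.

The part $v>\bar w_\gamma$ of the horizon is the future boundary of the entanglement wedge. The modular Hamiltonian of the free field in this wedge is $2\pi\int dY\,dv\,(v-\bar w_\gamma)_+T_{vv}$ \cite{Wall}. The canonical energy, which is the bulk side of the JLMS relation at order $\epsilon^2$, is then
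\begin{equation}
\Ck(\gamma,f)=2\pi\int_\Hy dY\int_{\mathbb R} dv\,\big(v-\bar w_\gamma(Y)\big)_+\big(\partial_v\phi(v,Y)\big)^2 .
\label{eq:Cbulk}
\end{equation}
For a spherical cut, $\bar w_{\gamma_b}=-b\cdot Y$ and $2\pi(v+b\cdot Y)\partial_v$ is the AdS-Rindler Killing vector. In that case \eqref{eq:Cbulk} is the Killing energy used in \cite{Rashkov,FHHPRV}, evaluated as a flux through the horizon.

\section{Comparison and Main Result}
\label{sec:comparison}

The integrands of \eqref{eq:Cboundary} and \eqref{eq:Cbulk} differ by the weight
\begin{equation}
\rho_\gamma(v,Y)=\int\mu_{\gamma,Y}(dw)\,(v-w)_+-\big(v-\bar w_\gamma(Y)\big)_+ .
\label{eq:rho}
\end{equation}

\begin{theorem}
\label{thm:main}
Assume (A) and (B). Let $\gamma$ be any continuous cut and let $f\in C_c^\infty(\mathbb R^d)$.
\begin{enumerate}
\item[(i)] The boundary coefficient is given by \eqref{eq:Cboundary}, and
\begin{equation}
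\Cb-\Ck=2\pi\int dY\,dv\,\rho_\gamma\,(\partial_v\phi)^2\ \geq\ 0 .
\label{eq:gap}
\end{equation}
The weight $\rho_\gamma$ is nonnegative, and $\int dv\,\rho_\gamma=\tfrac12\sum_{\ell\geq2}c_\ell\|\gamma_\ell^Y\|_2^2$.

\item[(ii)] Let $c_*=\sup_{\ell\geq2}c_\ell$. For every $b$,
\begin{equation}
\Cb-\Ck\leq\frac{3\pi}{2}\,c_*\,\|\gamma-\gamma_b\|_\infty^2\;\big\|(P^0)^{1/2}\chi\big\|\,\big\|(P^0)^{3/2}\chi\big\| .
\label{eq:upper}
\end{equation}
In particular, $\Cb=\Ck$ for every spherical cut.

\item[(iii)] Suppose that $\gamma$ is not spherical. Let $f_0\geq0$ be a nonzero test function supported in a cone $b+V_+$ with $\gamma_b\geq\gamma$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Cb(\gamma,f_0)=\Ck(\gamma,f_0)$;
\item[(b)] the energy-energy correlator of $\Op$ is isotropic;
\item[(c)] $\Cb=\Ck$ for all cuts and all test functions.
\end{enumerate}
\end{enumerate}
\end{theorem}

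\begin{proof}
(i) The function $w\mapsto(v-w)_+$ is convex, so $\rho_\gamma\geq0$ by Jensen's inequality. The weight vanishes outside the convex hull of the support of $\mu_{\gamma,Y}$. For large $L$ we have $\int_{-\infty}^L(v-w)_+dv=(L-w)^2/2$, and hence $\int dv\,\rho_\gamma=\sigma_\gamma^2/2$. Now use \eqref{eq:moments}, \eqref{eq:Cboundary} and \eqref{eq:Cbulk}.

(ii) Put $h=\gamma-\gamma_b$. A spherical cut contains only the degrees $\ell\leq1$ in any frame, so $\sigma_\gamma^2=\sigma_h^2$. Since $|h^Y(n)|\leq\|h\|_\infty(Y^0+\mathbf Y\cdot n)$,
\[
\sigma_h^2(Y)\leq c_*\|h\|_\infty^2\Big((Y^0)^2+\frac{|\mathbf Y|^2}{d-1}\Big)\leq\tfrac32c_*\|h\|_\infty^2(Y^0)^2 .
\]
At fixed $Y$ we have $\sup_v(\partial_v\phi)^2\leq\|\partial_v\phi\|\,\|\partial_v^2\phi\|$, with the norms of $L^2(dv)$. Plancherel's theorem gives $\|\partial_v\phi\|^2=\int dk\,k|a|^2$ and $\|\partial_v^2\phi\|^2=\int dk\,k^3|a|^2$. The Cauchy--Schwarz inequality in $Y$, with $P^0=kY^0$, yields
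\begin{equation}
\int dY\,(Y^0)^2\sup_v(\partial_v\phi)^2\leq\big\|(P^0)^{1/2}\chi\big\|\,\big\|(P^0)^{3/2}\chi\big\| .
\label{eq:dominate}
\end{equation}
Together with (i), this proves \eqref{eq:upper}.

(iii) Statement (b) implies (c) by (ii), and (c) implies (a). Assume (a). By Lemma~\ref{lem:moments}, $\rho_\gamma$ is supported in $v\leq-b\cdot Y$. In that range $-v-Y\cdot x>0$ on the support of $f_0$, so \eqref{eq:horizon} gives $\partial_v\phi>0$. Equation \eqref{eq:gap} then forces $\rho_\gamma=0$ almost everywhere. By continuity, $\sigma_\gamma^2(Y)=0$ for every $Y$.

Suppose that $c_\ell>0$ for some $\ell\geq2$. By \eqref{eq:moments}, no Lorentz transform of $\gamma$ has a component of degree $\ell$. The same is then true of every element of the closed real span $\mathcal V\subset C(S^{d-2})$ of these transforms.

The space $\mathcal V$ is rotation invariant, and the real harmonics of each degree form an irreducible representation of $SO(d-1)$. Since $\gamma$ is not spherical, $\mathcal V$ contains all harmonics of some degree $j\geq2$. Let $h$ be a harmonic polynomial of degree $j$. On the sphere, write $n_ih=h_++h_-$, where $h_\pm$ has degree $j\pm1$ and $h_-=\partial_ih/(2j+d-3)$. The extension of $h$ of degree one is $r^{1-j}h$, and the boost generator on the null cone is $r\partial_i$. At $r=1$,
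\[
r\partial_i\big(r^{1-j}h\big)=(1-j)\,h_++(j+d-2)\,h_- .
\]
Both coefficients are nonzero for $j\geq2$, and each of $h_\pm$ is nonzero for suitable $h$ and $i$. Thus $\mathcal V$ contains the harmonics of degrees $j\pm1$. By induction it contains every degree $\geq2$, including $\ell$. This contradiction proves (b).
\end{proof}

\section{Discussion}
\label{sec:discussion}

Theorem~\ref{thm:main} explains why balls are special. For a spherical cut, $P_\gamma$ is a component of the total momentum and does not fluctuate at fixed $p$. For any other cut it can fluctuate, and a single state then suffices to detect any anisotropy of the energy-energy correlator. Isotropy is what classical Einstein gravity predicts \cite{HM}. Agreement on a non-spherical cut is therefore a dynamical test of holography.

The spherical case contains the agreement asserted in \cite{Rashkov}, for all $d\geq3$, all $\Delta>(d-2)/2$ and arbitrary spacetime smearing. We do not recover the values $\kappa_d\Delta^2/C_T$ quoted there. Once \eqref{eq:twopoint} is fixed, the coefficient for a given ball depends only on $d$, $\Delta$ and $f$. Also, the sharp-time smearing of \cite{Rashkov} creates a state of infinite energy, because $\int^\infty dp^0\,(p^0)^{2\Delta-d+1}$ diverges. This is why we smear in time. We make no claim about the cohomological conjecture itself.

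\subsection*{Check: small deformations and examples}

Let $\gamma=\gamma_b+\eta h$ with $\eta>0$. Linearity of $P_\gamma$ gives $\rho_\gamma(-b\cdot Y+\eta s,Y)=\eta\,\rho_h(s,Y)$. Dominated convergence, using \eqref{eq:dominate}, then yields
\begin{equation}
\Cb-\Ck=\pi\eta^2\sum_{\ell\geq2}c_\ell\int dY\,\|h^Y_\ell\|_2^2\,\big(\partial_v\phi(-b\cdot Y,Y)\big)^2+o(\eta^2).
\label{eq:small}
\end{equation}
The two sides agree to first order in the shape in every CFT. At second order the energy-energy correlator appears, as expected from \cite{BCFLS}.

For a free massless scalar $\varphi$, take $\Op$ proportional to $:\!\varphi^2\!:$, with $\Delta=d-2$. In the rest frame it creates two back-to-back particles along a uniformly distributed axis. Hence $\mu_{\gamma,Y}$ is the distribution of
\[
w=\tfrac12\big(\gamma^Y(n)+\gamma^Y(-n)\big)
\]
under $dn$, and \eqref{eq:Cboundary} is fully explicit. Here $c_\ell=1$ for even $\ell$ and $c_\ell=0$ for odd $\ell$. By Theorem~\ref{thm:main}(iii), the inequality \eqref{eq:gap} is strict for every non-spherical cut and every $f_0$ of the stated form.

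In planar $\mathcal N=4$ super Yang--Mills theory at large 't~Hooft coupling $\lambda$, the normalized correlator found in \cite{HM} is $1+\frac{6\pi^2}{\lambda}(\cos^2\theta-\frac13)+\cdots$. This gives $c_2=4\pi^2/(5\lambda)+\cdots$. Inserting this value in \eqref{eq:small} gives a positive stringy correction of order $1/\lambda$ to the JLMS relation, and the other multipoles can only add to it.

\subsection*{Outlook}

Our results concern the leading order in $\epsilon$ and scalar sources. For spinning primaries the measure in \eqref{eq:mu} becomes matrix valued, and its mean can depend on the polarization. We also leave open whether the energy-energy correlator can be exactly isotropic at finite $C_T$. If it cannot, then balls are the only light-cone regions of such a theory on which the two coefficients agree for all $f$.

\appendix

\section{Key Steps of the Entropy Computation}
\label{app}

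In the first three subsections we prove Lemma~\ref{lem:hessian}. There $\M=\M_\gamma$, and $e^{-K}$ and $J$ denote the modular data of $\M$. It suffices to show that the limit \eqref{eq:state} is finite and equals \eqref{eq:I} computed with these data, because \eqref{eq:cuts} conjugates them to those of $\M_0$.

\subsection*{Variational formula}

For a unit vector $\psi$, let $R$ be the relative modular operator, so that $S(\psi\|\Omega)=-\langle\psi,(\log R)\psi\rangle$. We use the identity behind Kosaki's variational formula \cite{Kosaki,OP}:
\[
\Big\langle\psi,\frac{R}{t+R}\psi\Big\rangle=\inf_{y\in\M}\Big(\|(1-y)\psi\|^2+t^{-1}\|y^*\Omega\|^2\Big),\qquad t>0 .
\]
We also use $-\log\lambda=\int_0^\infty\big(\frac1{1+t}-\frac{\lambda}{t+\lambda}\big)\frac{dt}{t}$. Write $\psi_\epsilon=\Omega+\epsilon\chi_\epsilon$, so that $\chi_\epsilon\to\chi$. Substitute $y=(t+\epsilon z)/(1+t)$ and use
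\[
\re\big(\langle\psi_\epsilon,z\psi_\epsilon\rangle-\langle\Omega,z\Omega\rangle\big)=\epsilon\re\langle\chi_\epsilon,z\psi_\epsilon+z^*\Omega\rangle .
\]
This gives the exact formula
\begin{align}
\epsilon^{-2}S(\psi_\epsilon\|\Omega)&=\int_0^\infty\frac{F_\epsilon(t)\,dt}{t(1+t)^2},\label{eq:exact}\\
F_\epsilon(t)&=\sup_{z\in\M}\Big(2\re\langle\chi_\epsilon,z\psi_\epsilon+z^*\Omega\rangle-\|z\psi_\epsilon\|^2-t^{-1}\|z^*\Omega\|^2\Big).\nonumber
\end{align}
Completing squares shows that $0\leq F_\epsilon(t)\leq(1+t)\|\chi_\epsilon\|^2$. Define $F_0$ by the same supremum with $\chi_0=\chi$ and $\psi_0=\Omega$.

\subsection*{Pointwise limit}

Fix $t$. Testing with a fixed $z$ gives $\liminf F_\epsilon(t)\geq F_0(t)$. For the converse, choose almost maximizing elements $z_\epsilon$ along a sequence that realizes the upper limit. The pairs $(z_\epsilon\psi_\epsilon,z_\epsilon^*\Omega)$ are bounded, so a subsequence has a weak limit $(\xi,\zeta)$. For $x'\in\M'$,
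\[
\langle x'\Omega,z_\epsilon\psi_\epsilon\rangle=\langle z_\epsilon^*\Omega,x'^*\psi_\epsilon\rangle,
\qquad\text{hence}\qquad
\langle x'\Omega,\xi\rangle=\langle\zeta,x'^*\Omega\rangle .
\]
Thus $(\xi,\zeta)$ lies in the graph of the Tomita operator $Je^{-K/2}$. This graph is the closure of the pairs $(z\Omega,z^*\Omega)$. Weak lower semicontinuity of the norm now gives $\limsup F_\epsilon(t)\leq F_0(t)$.

To evaluate $F_0$, note that on this graph $\re\langle\chi,\xi+\zeta\rangle=\re\langle\tilde\chi,(1+e^{-K})^{1/2}\xi\rangle$. Maximizing over $\xi$ gives
\[
F_0(t)=\Big\langle\tilde\chi,\frac{t(1+e^{-K})}{t+e^{-K}}\,\tilde\chi\Big\rangle .
\]
For a spectral value $\lambda$ of $e^{-K}$, the integral in \eqref{eq:exact} produces $(1+\lambda)(\lambda-1-\log\lambda)/(\lambda-1)^2$. Since $J\tilde\chi=\tilde\chi$, the spectral measure of $\tilde\chi$ is invariant under $\lambda\mapsto1/\lambda$. Symmetrizing gives $(1+\lambda)\log\lambda/(2(\lambda-1))$, which is the function $\frac12K\coth(K/2)$ in \eqref{eq:I}.

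\subsection*{Dominated convergence}

The bound after \eqref{eq:exact} controls the range $t\geq1$. For $0<t<1$ we construct $x'_t\in\M'$ with
\begin{equation}
\|x'_t\|\leq Ct^{-1/4},\qquad \int_0^1\|\chi-x'_t\Omega\|^2\,\frac{dt}{t}<\infty .
\label{eq:approx}
\end{equation}
By linearity we may take $f$ real. Choose $b$ with $\gamma_b\leq\gamma$ and $\operatorname{supp}f\subset b+V_+$. Put $\mathcal N=\M_{\gamma_b}$, with modular data $e^{-K_b}$ and $J_b$. Then $\mathcal N'\subset\M'$.

Let $X$ be the closure of $\Op(f)$, and let $X_r=X\,1_{[0,r]}(|X|)\in\mathcal N$. Then $\|X_r\|\leq r$ and $\|\chi-X_r\Omega\|\leq\|\Op(f)^2\Omega\|/r$. For $L>0$,
\[
e^{-K_b^2/L}X_r\Omega=J_b\,e^{-K_b^2/L-K_b/2}X_r^*\Omega .
\]
The function $e^{-x^2/L-x/2}$ is the Fourier transform of a function of $L^1$ norm $e^{L/16}$. Averaging the modular translates of $X_r^*$ against that function gives $y\in\mathcal N$ with $\|y\|\leq re^{L/16}$, such that the right side equals $J_by\Omega$. Put $x'=J_byJ_b\in\mathcal N'$. Then
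\[
\|\chi-x'\Omega\|\leq\|K_b^2\chi\|/L+\|\Op(f)^2\Omega\|/r .
\]
The norm $\|K_b^2\chi\|$ is finite because $K_b$ acts on $f$ as a differential operator. Taking $r=t^{-1/8}$ and $L=1+2\log(1/t)$ proves \eqref{eq:approx}.

Now write $\chi_\epsilon=\alpha\chi+\beta\Omega$, where $0<\alpha\leq1$ and $\beta\to0$, and put $y'=\alpha x'_t+\beta$. Then
\[
\langle\chi_\epsilon,z\psi_\epsilon\rangle=\alpha\langle\chi-x_t'\Omega,z\psi_\epsilon\rangle+\langle z^*\Omega,y'^*\psi_\epsilon\rangle .
\]
Completing squares gives, uniformly for small $\epsilon$,
\[
F_\epsilon(t)\leq\|\chi-x'_t\Omega\|^2+t\,\|\chi_\epsilon+y'^*\psi_\epsilon\|^2\leq\|\chi-x'_t\Omega\|^2+C't^{1/2}.
\]
The right side is integrable against $dt/t$ on $(0,1)$. Dominated convergence in \eqref{eq:exact} completes the proof of Lemma~\ref{lem:hessian}.

\subsection*{The chiral integral}

To verify \eqref{eq:chiral}, write $a(k)=(2\pi)^{-1/2}\int d\nu\,k^{-1/2+i\nu}A(\nu)$. For the stated wave functions, $A$ is a Schwartz function. By \eqref{eq:modular}, $K=2\pi\nu$ and $(JA)(\nu)=\overline{A(-\nu)}$. Therefore
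\begin{equation}
I(a)=\int d\nu\,\frac{\pi\nu}{1-e^{-2\pi\nu}}\,\Big|A(\nu)+e^{-\pi\nu}\overline{A(-\nu)}\Big|^2 .
\label{eq:mellin}
\end{equation}
On the other hand, $\int_0^\infty dk\,k^{i\nu}e^{-ik(v-i0)}=-i\,\Gamma(1+i\nu)\,e^{\pi\nu/2}v^{-1-i\nu}$ for $v>0$. Inserting this in \eqref{eq:phi} gives
\[
v\,\partial_v\phi=-\frac1{\sqrt{8\pi^2}}\int d\nu\,\Gamma(1+i\nu)\,e^{\pi\nu/2}\,v^{-i\nu}\Big(A(\nu)+e^{-\pi\nu}\overline{A(-\nu)}\Big).
\]
Plancherel's theorem in $\log v$, with $|\Gamma(1+i\nu)|^2=\pi\nu/\sinh\pi\nu$, shows that $2\pi\int_0^\infty dv\,v(\partial_v\phi)^2$ equals \eqref{eq:mellin}.

\end{document}
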